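\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{Monochromatic Plane Caterpillars\\ in Complete Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of K\'arolyi, Pach and T\'oth, every complete geometric graph with red and blue edges has a monochromatic plane spanning tree. We settle the question whether this tree can always be chosen to be a caterpillar. It cannot, already for ten points in convex position. For every $n\ge10$ we give a coloring in which no monochromatic plane caterpillar has more than $\lceil 9n/10\rceil$ vertices.

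We then show that all monochromatic plane spanning trees can be forced to have pathwidth $\Omega(\log n)$, which is the largest order possible for a tree. The theorem of K\'arolyi, Pach and T\'oth fails for every proper minor-closed class of trees, even if $o(n)$ vertices may be left out.
\end{abstract}

\section{Introduction}\label{sec:intro}

The vertices of a \emph{geometric graph} are points in the plane, no three on a line, and its edges are straight segments. It is \emph{convex} if the points are in convex position, and \emph{plane} if no two edges cross. A \emph{coloring} makes every edge red or blue. A \emph{caterpillar} is a tree that contains a path meeting all of its edges.

Every colored complete graph has a monochromatic spanning tree. Burr proved that there is even a monochromatic spanning \emph{broom}, that is, a path with a star attached at one end (see~\cite{gyarfas}). In the geometric setting, K\'arolyi, Pach and T\'oth~\cite{kpt} confirmed a conjecture of Bialostocki and Dierker: every colored complete geometric graph has a monochromatic \emph{plane} spanning tree. Their theorem says nothing about the shape of this tree. Brooms are caterpillars, so the following question asks for a weak geometric counterpart of Burr's theorem. It is associated with Perles; see K\'arolyi's survey~\cite{karolyi}.\footnote{This attribution is from memory and has not been checked against the printed survey. We know of no earlier answer to the question.}

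\begin{question}\label{q:main}
Does every colored complete geometric graph contain a monochromatic plane spanning caterpillar?
\end{question}

\paragraph{Related Work.}
For abstract graphs, several narrow classes of trees suffice. Besides Burr's brooms, there are the trees of height two and the subdivided stars, by results of Bialostocki, Dierker and Voxman (see~\cite{gyarfas}). The theorem of~\cite{kpt} has been extended to other drawings of the complete graph, including pseudolinear and 2-page book drawings~\cite{aichholzer} and twisted drawings~\cite{barat}. For points in convex position, K\'arolyi, Pach, T\'oth and Valtr~\cite{kptv} showed that there is always a monochromatic plane path on about half of the vertices, and that this is optimal. Geometric Ramsey numbers of prescribed caterpillars are studied in~\cite{gao,kucheriya}.

Closest to our work is that of Keller, Perles, Rivera-Campo and Urrutia-Galicia~\cite{keller}. They determined the smallest edge sets that meet every plane spanning tree. These are the stars and the so-called combs, and all of them are plane spanning caterpillars. The results in~\cite{keller} answer Question~\ref{q:main} positively for $n$ points if one color has at most $n-2$ edges, and in convex position also if it has $n-1$ edges.

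\paragraph{Contribution.}
We answer Question~\ref{q:main} in the negative. The smallest of our counterexamples is shown in Figure~\ref{fig:ten}. In the larger ones, a constant fraction of the vertices must be missed.

\begin{theorem}\label{thm:caterpillar}
For every $n\ge10$, the complete convex geometric graph on $n$ vertices has a coloring in which every monochromatic plane caterpillar has at most $\lceil 9n/10\rceil$ vertices.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i in {1,...,10}{
  \coordinate (p\i) at ({288-36*\i}:2);
  \node at ({288-36*\i}:2.35) {$\i$};
}
\foreach \a/\b in {1/2,2/3,3/4,4/5,6/7,7/8,8/9,9/10,3/6,3/7,3/8,4/8,5/8}
  \draw[red,thick] (p\a)--(p\b);
\foreach \i in {1,...,10} \fill (p\i) circle (2pt);
\end{tikzpicture}
\caption{A coloring without a monochromatic plane spanning caterpillar. The red edges are those of the paths $1,2,3,4,5$ and $6,7,8,9,10$, together with $\{3,6\}$, $\{3,7\}$, $\{3,8\}$, $\{4,8\}$ and $\{5,8\}$. All other edges are blue.}
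\label{fig:ten}
\end{figure}

Caterpillars are exactly the trees of pathwidth at most~$1$ (the definition is recalled in Section~\ref{sec:red}). Allowing a larger constant pathwidth does not rescue the statement.

\begin{theorem}\label{thm:pathwidth}
Let $k\ge1$ and $N_k=11\cdot5^{k-1}-1$. For every $n\ge N_k$, the complete convex geometric graph on $n$ vertices has a coloring in which every monochromatic plane tree of pathwidth at most $k$ has at most $n-\lfloor n/N_k\rfloor$ vertices.
\end{theorem}

Let $p(n)$ be the least integer such that every colored complete geometric graph on $n$ vertices has a monochromatic plane spanning tree of pathwidth at most $p(n)$. Question~\ref{q:main} asks whether $p(n)\le1$. We determine $p(n)$ up to a constant factor.

\begin{corollary}\label{cor:log}
For all $n\ge10$ we have $\log_5 n-\frac12<p(n)\le\log_3(2n+1)$.
\end{corollary}

A class of trees is \emph{minor-closed} if every tree that is a minor of a member is again a member. Brooms, trees of height at most two, subdivided stars and caterpillars all form such classes, and each of them suffices for abstract graphs. For geometric graphs, only the class of all trees does.

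\begin{corollary}\label{cor:classes}
For a minor-closed class $\mathcal T$ of trees, the following are equivalent.
\begin{enumerate}[(a)]
\item Every tree belongs to $\mathcal T$.
\item Every colored complete geometric graph has a monochromatic plane spanning tree in~$\mathcal T$.
\item Every colored complete convex geometric graph on $n$ vertices has a monochromatic plane tree in $\mathcal T$ with $n-o(n)$ vertices.
\end{enumerate}
\end{corollary}

In our colorings there is no blue plane spanning tree at all, because every blue edge at a certain vertex cuts off a part that cannot be spanned in blue. Achieving this takes many red edges. We arrange them in bundles that cross each other, so that a red plane tree must do without some bundles and is forced to branch. Section~\ref{sec:patterns} develops this construction and proves Theorem~\ref{thm:caterpillar}. Section~\ref{sec:pathwidth} iterates it and proves the remaining results.

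\section{Guarded Patterns}\label{sec:patterns}

From now on all point sets are in convex position. Two edges cross if and only if their endpoints are four distinct points that alternate in the cyclic order. By the Jordan curve theorem, two vertex-disjoint paths whose endpoints alternate also cross. An \emph{arc} is a set of cyclically consecutive points.

A \emph{pattern} is a finite linearly ordered set of vertices together with a coloring of all its pairs. We place the vertices on a circle in this order and regard the pattern as a colored complete geometric graph. Every interval $[x,y]$ of a pattern is itself a pattern. The \emph{mirror image} $\overline X$ of a pattern $X$ is obtained by reversing the order.

A \emph{blow-up} of a pattern replaces each vertex $x$ by a non-empty set $G_x$ of consecutive points, called its \emph{group}. For $x\ne y$, the edges between $G_x$ and $G_y$ get the color of $xy$. Edges inside a group are colored arbitrarily.

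\subsection{Blue Trees}\label{sec:blue}

Call a pattern \emph{blue-spanned} if it has a blue plane spanning tree.

\begin{observation}\label{obs:interval}
If a blue plane spanning tree $T$ of a pattern contains the edge $xy$, where $x<y$, then $[x,y]$ is blue-spanned.
\end{observation}

\begin{proof}
No edge of $T$ joins a vertex strictly between $x$ and $y$ to a vertex outside $[x,y]$. So the path in $T$ from a vertex of $[x,y]$ to $x$ stays in $[x,y]$ until it first meets $x$ or $y$. Since $xy$ belongs to $T$, the subgraph of $T$ induced by $[x,y]$ is connected.
\end{proof}

A pattern with at least two vertices is \emph{left-guarded} if none of its prefixes with at least two vertices is blue-spanned. The whole pattern counts as a prefix. A pattern is \emph{right-guarded} if its mirror image is left-guarded, and \emph{guarded} if it is both. For example, the pattern $E$ consisting of a single red edge is guarded. So is every pattern in which all pairs of consecutive vertices are red; such boundary paths are the spines of the combs in~\cite{keller}.

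We use two operations. The \emph{concatenation} $XY$ is obtained by identifying the last vertex of $X$ with the first vertex of $Y$ and coloring all new pairs blue. This operation is associative.

\begin{lemma}\label{lem:concat}
Let $X$ be right-guarded and let $Y$ be left-guarded. Then the following hold:
\begin{enumerate}[(i)]
\item $XY$ is not blue-spanned, and
\item if $X$ is guarded, then $XY$ is left-guarded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the common vertex of $X$ and $Y$. Suppose that a prefix of $XY$ containing $c$ has a blue plane spanning tree. This tree has an edge at $c$. By Observation~\ref{obs:interval}, either some $[x,c]$ with $x<c$ or some $[c,y]$ with $y>c$ is blue-spanned. The former is a suffix of $X$ and the latter is a prefix of $Y$, so both are impossible. This proves~(i). It also proves~(ii), because the prefixes that do not contain $c$ are prefixes of $X$.
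\end{proof}

The \emph{lock} $L(X)$ consists of a copy of $X$ followed by a disjoint copy of $\overline X$. Let $a$ and $b$ be its first and last vertex, and put $U=X\setminus\{a\}$ and $U'=\overline X\setminus\{b\}$. The vertices then appear in the order
\[
a,\quad U,\quad U',\quad b .
\]
The edge $ab$, the edges from $a$ to $U'$, and the edges from $b$ to $U$ are red. The edges between $U$ and $U'$ are blue.

\begin{lemma}\label{lem:lockblue}
If $X$ is left-guarded, then $L(X)$ is guarded.
\end{lemma}

\begin{proof}
Suppose that a prefix with at least two vertices has a blue plane spanning tree, and let $ax$ be an edge of this tree. All edges from $a$ to $U'\cup\{b\}$ are red, so $x\in U$. By Observation~\ref{obs:interval}, the prefix $[a,x]$ of $X$ is blue-spanned, a contradiction. Hence $L(X)$ is left-guarded. It is its own mirror image, so it is right-guarded as well.
\end{proof}

All our colorings are blow-ups of patterns of the form
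\[
F(X)=\overline X\;L(X)\;X .
\]
Note that $F(X)$ has $4|X|-2$ vertices.

\begin{proposition}\label{prop:blue}
If $X$ is left-guarded, then no blow-up of $F(X)$ has a blue plane spanning tree.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:lockblue} and~\ref{lem:concat}(ii), the pattern $L(X)X$ is left-guarded. Since $\overline X$ is right-guarded, Lemma~\ref{lem:concat}(i) shows that $F(X)$ is not blue-spanned.

Suppose that $T$ is a blue plane spanning tree of a blow-up. Join two distinct vertices $x,y$ of $F(X)$ whenever $T$ has an edge between $G_x$ and $G_y$. The resulting graph is blue, spanning and connected. It is also plane, since two of its edges with alternating endpoints would come from two crossing edges of $T$. Thus $F(X)$ is blue-spanned, a contradiction.
\end{proof}

\subsection{Red Trees}\label{sec:red}

Our aim is to find three dead ends in every red plane spanning tree. In a blow-up, a path might enter a dead end through one point of a group and leave through another. The next lemma rules this out.

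\begin{lemma}\label{lem:gate}
Let the vertex set of a plane tree $T$ be partitioned into three arcs $I$, $R$ and $J$, such that $T$ has no edge between $I$ and $J$. Then every path in $T$ with both ends in $J$ avoids~$I$.
\end{lemma}

\begin{proof}
Orient the circle so that the arcs appear in the order $I,R,J$. Suppose that a path with both ends in $J$ visits a point $x\in I$. Then it visits a point $r\in R$ before $x$ and a point $r'\in R$ after $x$. Reversing the path if necessary, we may assume that $r$ precedes $r'$ on the arc $R$. Let $s\in J$ be the first vertex of the path. The points $x,r,r',s$ appear in this cyclic order. Hence the subpath from $s$ to $r$ and the subpath from $x$ to $r'$ are vertex-disjoint and have alternating endpoints. So they cross, a contradiction.
\end{proof}

For the next two lemmas, let $Z$ be any pattern and let $T$ be a red plane spanning tree of a blow-up of $Z$. An \emph{arm} is an interval of $Z$ with at least two vertices, one of whose two end vertices is designated as its \emph{root}. The \emph{body} of the arm is the union of the groups of its other vertices. An arm is \emph{sealed} if every edge of $T$ with exactly one endpoint in its body has the other endpoint in the group of its root. An \emph{$X$-arm} is an arm that is a copy of $X$ rooted at its first vertex, or a copy of $\overline X$ rooted at its last vertex. Thus a lock $L(X)$ consists of two $X$-arms.

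\begin{lemma}\label{lem:lockred}
Let an interval $[a,b]$ of $Z$ be a copy of $L(X)$. Suppose that no edge of $T$ joins a group strictly between $a$ and $b$ to a group outside $[a,b]$. Then at least one of the two $X$-arms of this lock is sealed.
\end{lemma}

\begin{proof}
Let $B$ and $B'$ be the bodies of the arms with roots $a$ and $b$, respectively. All edges between $B$ and $B'$ are blue. So if neither arm is sealed, then $T$ contains an edge from $B$ to $G_b$ and an edge from $B'$ to $G_a$. The four sets appear in the order $G_a,B,B',G_b$, so these two edges cross.
\end{proof}

A \emph{path decomposition} of a graph is a sequence of vertex sets, called \emph{bags}, such that every edge lies in some bag and every vertex lies in a non-empty set of consecutive bags. Its \emph{width} is the largest size of a bag minus one. The \emph{pathwidth} of the graph is the least width of a path decomposition. The bags that meet a given connected subgraph are always consecutive.

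The following lemma combines Lemma~\ref{lem:gate} with the standard three-branch argument for the pathwidth of trees~\cite{ellis,parsons,scheffler}.

\begin{lemma}\label{lem:three}
Let $A_1,A_2,A_3$ be sealed arms with pairwise disjoint bodies, such that no body contains the group of one of the three roots. Suppose that, for each $i$, the body of $A_i$ contains a subtree $S_i$ of $T$ of pathwidth at least $k$. Then the smallest subtree $S$ of $T$ containing $S_1$, $S_2$ and $S_3$ has pathwidth at least $k+1$.
\end{lemma}

\begin{proof}
Suppose that $S$ has a path decomposition whose bags have at most $k+1$ vertices each. Its restriction to $S_i$ has width at least $k$. Hence some bag $W_i$ consists of $k+1$ vertices of $S_i$ and nothing else. These three bags are distinct, and we may assume that $W_2$ lies between $W_1$ and~$W_3$.

Let $S'$ be the union of $S_1$, $S_3$ and the path in $T$ between them. It is a connected subgraph of $S$ that meets $W_1$ and $W_3$. So it meets $W_2$, and therefore the body of $A_2$. Now apply Lemma~\ref{lem:gate}, where $I$ is the body of $A_2$, $R$ is the group of its root, and $J$ consists of all remaining points. Both $S_1$ and $S_3$ lie in $J$, so $S'$ avoids $I$, a contradiction.
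\end{proof}

We say that a pattern $X$ \emph{has strength $k$} if the following holds for every pattern $Z$ and every red plane spanning tree $T$ of a blow-up of $Z$: the body of each sealed $X$-arm contains a subtree of $T$ of pathwidth at least $k$.

\begin{proposition}\label{prop:main}
Let $X$ be a left-guarded pattern of strength $k$, and let $N=4|X|-2$. For every $n\ge N$, the complete convex geometric graph on $n$ vertices has a coloring in which every monochromatic plane tree of pathwidth at most $k$ has at most $n-\lfloor n/N\rfloor$ vertices.
\end{proposition}

\begin{proof}
Take a blow-up of $F(X)$ with $n$ points in which each of the $N$ groups has at least $\lfloor n/N\rfloor$ points. Let $T$ be a monochromatic plane tree with more than $n-\lfloor n/N\rfloor$ vertices. Then $T$ meets every group. After deleting the points that it misses, $T$ is a spanning tree of a blow-up of $F(X)$. By Proposition~\ref{prop:blue}, it is red.

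Recall that $F(X)=\overline X\,L(X)\,X$ and that concatenation creates only blue edges. Hence the first and the last factor are sealed $X$-arms, rooted at the two end vertices of the lock. For the same reason, Lemma~\ref{lem:lockred} applies to the lock and provides a third sealed $X$-arm. The three bodies are pairwise disjoint and contain none of the root groups. Since $X$ has strength $k$, Lemma~\ref{lem:three} shows that $T$ has pathwidth at least $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:caterpillar}]
Let $X_1=EE$. This pattern has three vertices $r<v<w$, where $rv$ and $vw$ are red and $rw$ is blue. It is left-guarded by Lemma~\ref{lem:concat}(ii).

We check that $X_1$ has strength $1$. Consider an $X_1$-arm that is sealed with respect to a red plane spanning tree $T$. As $T$ is connected, one of its edges leaves $G_w$. This edge ends in $G_v$ or in $G_r$, because the arm is sealed. It cannot end in $G_r$, because $rw$ is blue. So the body contains an edge of $T$, and an edge has pathwidth $1$.

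Now apply Proposition~\ref{prop:main} with $k=1$ and $N=10$. Caterpillars have pathwidth at most $1$, and $n-\lfloor n/10\rfloor=\lceil 9n/10\rceil$.
\end{proof}

The pattern $F(X_1)$ is the one in Figure~\ref{fig:ten}, and it can also be checked directly. A blue plane spanning tree cannot use $\{1,3\}$ or $\{3,5\}$, as this would isolate $2$ or $4$. So it joins $3$ to $9$ or $10$. By symmetry it joins $8$ to $1$ or $2$, and these two edges cross. In a red plane spanning tree we may assume, again by symmetry, that $8$ is adjacent to neither $4$ nor $5$. Then the tree contains the paths $3,2,1$ and $3,4,5$, and its path from $3$ to $10$ is a third branch at $3$ with at least two edges. So it is not a caterpillar.

\section{Trees of Bounded Pathwidth}\label{sec:pathwidth}

To force larger pathwidth, we place three dead ends inside the body of a single arm. For a pattern $X$, define
\[
X^+=E\;L(X)\;L(X)\;X .
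\]
This pattern has $5|X|-1$ vertices.

\begin{lemma}\label{lem:step}
If $X$ is left-guarded and has strength $k$, then $X^+$ is left-guarded and has strength $k+1$.
\end{lemma}

\begin{proof}
The patterns $E$ and $L(X)$ are guarded. Three applications of Lemma~\ref{lem:concat}(ii), from right to left, show that $X^+$ is left-guarded.

Let $T$ be a red plane spanning tree of a blow-up of some pattern, and let $A$ be a sealed $X^+$-arm. By symmetry, we may assume that the root $r$ is the first vertex of $A$. Let $a<b<c$ be the vertices at which consecutive factors of $X^+$ are glued. So $ra$ is the factor $E$, the locks are $[a,b]$ and $[b,c]$, and the last factor starts at $c$. Write the body of $A$ as the disjoint union $G_a\cup J$, and let $I$ be the set of all points outside this body. The sets $I$, $G_a$ and $J$ are arcs.

We claim that $T$ has no edge between $I$ and $J$. Since $A$ is sealed, such an edge would join $J$ to $G_r$. But $ra$ is the only red edge of $X^+$ at $r$, so all edges between $J$ and $G_r$ are blue.

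It follows that every edge of $T$ with an endpoint in $J$ lies inside the body of $A$. Concatenation creates only blue edges, so such an edge even lies inside the blow-up of a single factor. Hence the last factor is a sealed $X$-arm with root $c$. Moreover, Lemma~\ref{lem:lockred} applies to both locks and gives a sealed $X$-arm in each. The bodies of these three arms are pairwise disjoint, lie in $J$, and avoid $G_a$, $G_b$ and $G_c$.

As $X$ has strength $k$, each of the three bodies contains a subtree of $T$ of pathwidth at least $k$. By Lemma~\ref{lem:three}, the smallest subtree $S$ containing all three has pathwidth at least $k+1$. Finally, $S$ is a union of paths with both ends in $J$. By Lemma~\ref{lem:gate} with $R=G_a$, it avoids $I$. Thus $S$ lies in the body of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pathwidth}]
Start with $X_1=EE$ and put $X_{k+1}=X_k^+$. By Lemma~\ref{lem:step} and the proof of Theorem~\ref{thm:caterpillar}, each $X_k$ is left-guarded and has strength $k$. We have $4|X_1|-1=11$ and
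\[
4|X_{k+1}|-1=4\,(5|X_k|-1)-1=5\,(4|X_k|-1).
\]
Therefore $4|X_k|-2=11\cdot5^{k-1}-1=N_k$, and Proposition~\ref{prop:main} applies.
\end{proof}

The two corollaries use the following known facts. Every tree on $n$ vertices has pathwidth at most $\log_3(2n+1)$~\cite{ellis,scheffler}. For every forest $H$, every graph of pathwidth at least $|V(H)|-1$ contains $H$ as a minor~\cite{bienstock}.

\begin{proof}[Proof of Corollary~\ref{cor:log}]
A monochromatic plane spanning tree exists by~\cite{kpt}, so the first fact gives the upper bound. For the lower bound, let $k$ be the largest integer with $N_k\le n$. Theorem~\ref{thm:pathwidth} gives $p(n)\ge k+1$. Since $n<N_{k+1}<11\cdot5^k<5^{k+3/2}$, we have $k+1>\log_5n-\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
By~\cite{kpt}, (a) implies~(b), and clearly (b) implies~(c). Suppose that (a) fails, and let $H$ be a tree outside $\mathcal T$. No member of $\mathcal T$ has $H$ as a minor. By the second fact, all members have pathwidth at most $k=|V(H)|$. In the coloring of Theorem~\ref{thm:pathwidth}, every monochromatic plane tree in $\mathcal T$ therefore misses at least $\lfloor n/N_k\rfloor$ vertices. So (c) fails.
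\end{proof}

\section{Conclusion}

The monochromatic plane spanning tree of a colored complete geometric graph cannot be required to be a caterpillar, or to lie in any other proper minor-closed class. We have not determined the best constants. All trees on at most six vertices are caterpillars, so the smallest counterexample to Question~\ref{q:main} has between seven and ten vertices. There is always a monochromatic star with more than $n/2$ vertices, so the fraction of the vertices that a monochromatic plane caterpillar can be guaranteed to cover lies asymptotically between $1/2$ and $9/10$.

Our colorings force a tree to branch many times, but our argument never asks for more than three branches at once. A tree is a caterpillar exactly when each vertex has at most two neighbors that are not leaves. This suggests a replacement for Question~\ref{q:main} that concerns a class which is not minor-closed.

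\begin{question}
Is there a constant $\Delta$ such that every colored complete geometric graph has a monochromatic plane spanning tree in which each vertex has at most $\Delta$ neighbors that are not leaves?
\end{question}

\end{document}
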